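\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Growth of the Oscillation Index under Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a real-valued function on a subspace $Y$ of a metric space $X$. Leung and Tang proved that if its oscillation index satisfies $\beta_Y(f)<\omega^\xi$, then $f$ has an extension $F$ with $\beta_X(F)\le\omega^\xi$. We show that extension need only raise the index by a finite amount, and we find this amount asymptotically. If $\beta_Y(f)\le\alpha=\lambda+n<\omega_1$, where $\lambda$ is zero or a limit ordinal and $n$ is finite, then $F$ can be chosen with $\beta_X(F)\le\alpha+\max\{2,\lceil2\sqrt n\,\rceil\}$. This bound is optimal for $n\le2$, and it is optimal up to $O(n^{1/4})$ for all $n$. On $0$-dimensional spaces the optimal bound is $\alpha+2$ for every $\alpha$.
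\end{abstract}
\maketitle

Kuratowski \cite{K} showed that Baire one functions can be extended from $G_\delta$ subsets of Polish spaces. We ask how much more complicated the extension has to be, when complexity is measured by the oscillation index of Kechris and Louveau \cite{KL}.

Let $X$ be a metric space, $f:X\to\R$ and $\varepsilon>0$. For a closed set $P$, the set $\D^1(f,\varepsilon,P)$ consists of the points of $P$ each of whose neighborhoods contains two points of $P$ where the values of $f$ differ by at least $\varepsilon$. Iterating, with intersections at limit ordinals, gives the sets $\D^\gamma(f,\varepsilon,P)$. The \emph{oscillation index} $\beta_X(f)$ is the least countable $\gamma$ such that $\D^\gamma(f,\varepsilon,X)=\emptyset$ for all $\varepsilon>0$, or $\omega_1$ if there is none.

For $1\le\alpha<\omega_1$, let $\sigma(\alpha)$ be the least ordinal such that every function of index at most $\alpha$ on a subspace of a metric space has an extension of index at most $\sigma(\alpha)$. Leung and Tang \cite{LT2} proved that $\sigma(\alpha)\le\omega^\xi$ whenever $\alpha<\omega^\xi$, and that $\sigma(1)=3$. We believe that the notation $\sigma$, and the problem of computing it, go back to a remark in the journal version of their paper. We know of no later improvement of these estimates, which give only $\sigma(2)\le\omega$ and $\sigma(\omega)\le\omega^2$. From a closed subspace one can extend with no increase of the index \cite[Theorem 3.6]{LT1}. Extension theorems for more general topological spaces are given in \cite{KS,KM}.

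We always write $\alpha=\lambda+n$, where $\lambda$ is zero or a limit ordinal and $n<\omega$. The main result of \S1 is that
\[
\sigma(\alpha)\le\alpha+\max\{2,\lceil2\sqrt n\,\rceil\},
\]
and that $\alpha+2$ suffices on $0$-dimensional spaces. In \S2 we show that $\alpha+2$ cannot be lowered for any $\alpha$, even on the Cantor set, and that the displayed bound is exact for $n\le2$. For instance, $\sigma(2)=5$ and $\sigma(\omega)=\omega+2$. In \S3 we prove that the square root and the constant $2$ are both necessary:
\[
\sigma(\lambda+n)=\lambda+n+s,\qquad\text{where }s=2\sqrt n+O(n^{1/4})
\]
uniformly in $\lambda$. We have not determined the exact value of $s$ for $n\ge3$.

The nested partitions of unity in \S1 are adapted from \cite[\S2]{LT2}, and Example \ref{cantor} builds on the example given there. For the description of the index by gauges, see \cite{LTZ}. The paths in \S2 may be viewed as sequences of guesses that can change only a limited number of times, a point of view found in \cite{A,Ki}.

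If $\beta_X(f)<\omega_1$, the \emph{$\varepsilon$-rank} of $x$ is the largest $\gamma$ with $x\in\D^\gamma(f,\varepsilon,X)$. Two consequences of the definitions will be used throughout.
\begin{enumerate}
\item[(R1)] Each $x$ has a neighborhood in which every point $x'$ has $\varepsilon$-rank at most that of $x$, and has smaller $\varepsilon$-rank if $|f(x')-f(x)|\ge\varepsilon$.
\item[(R2)] If $x\in\D^{\gamma+1}(f,\varepsilon,X)$, then each neighborhood of $x$ contains a point $x'\in\D^\gamma(f,\varepsilon,X)$ with $|f(x')-f(x)|\ge\varepsilon/2$.
\end{enumerate}

\section{Extension of Functions of Countable Index}

In this section $Y$ is a nonempty subspace of a metric space $(X,d)$, and $f:Y\to\R$ satisfies $\beta_Y(f)\le\alpha=\lambda+n$. Let $r_m(y)<\alpha$ be the $2^{-m}$-rank of $y$. An open ball in $X$ with center $y\in Y$ is \emph{$m$-adapted} if its trace on $Y$ is a neighborhood of $y$ as in (R1), for $\varepsilon=2^{-m}$.

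We first construct open sets $X=X_0\supseteq X_1\supseteq\dots\supseteq Y$ and partitions of unity $(\varphi^k_y)_{y\in Y}$ on $X_k$, $k\ge1$. At stage $k$, choose for each $y\in Y$ a ball $B_k(y)=B(y,t)$ with $t\le1/k$ so small that the following hold.
\begin{enumerate}
\item The ball $B(y,2t)$ lies in $X_{k-1}$. It is $m$-adapted whenever $m\le k$ or $d(y,X\setminus X_{k-1})\le1/m$.
\item If $k>1$ and $y'\in Y$, then $B_k(y)$ either misses $\operatorname{supp}\varphi^{k-1}_{y'}$ or lies in $B_{k-1}(y')$.
\end{enumerate}
This is possible because (1) involves finitely many $m$ and the supports in (2) are locally finite. Let $X_k=\bigcup_yB_k(y)$, and let $(\varphi^k_y)$ be a continuous, locally finite partition of unity subordinated to this cover. Define continuous functions on $X_k$ by
\[
w_k=\sum_y\varphi^k_y\,f(y),\qquad v_k=\sum_y\varphi^k_y\,|f(y)-w_k|.
\]
For $k\le0$, put $X_k=X$ and $w_k=v_k=0$.

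The elements of $S_k(z)=\{y:\varphi^k_y(z)>0\}$ are the \emph{vertices} of $z$ at stage $k$. Stage $k\ge1$ is \emph{$m$-good} at $z$ if the double of $B_k(y)$ is $m$-adapted for all $y\in S_k(z)$.

\begin{lemma}\label{layers}
{\rm(a)} Stage $k\ge1$ is $m$-good at $z\in X_k$ if $k\ge m$, or if $d(x,z)<1/(2m)$ for some $x\notin X_{k-1}$.

{\rm(b)} Let the stages $i\le k$ be $m$-good at $z$, and let $y\in S_i(z)$, $y'\in S_k(z)$. If $i<k$, then $r_m(y')\le r_m(y)$. If $r_m(y')=r_m(y)$, then $|f(y')-f(y)|<2^{-m}$.

{\rm(c)} On $\bigcap X_k$, the sequence $(w_k)$ converges pointwise and $v_k\to0$. On $Y$, the limit of $(w_k)$ is $f$.
\end{lemma}

\begin{proof}
(a) The first case is part of (1). In the second, each $y\in S_k(z)$ satisfies $d(y,z)<d(y,x)/2$ by (1). Hence $d(y,x)<1/m$, and (1) applies.

(b) If $i<k$, apply (2) to vertices of $z$ at the stages from $i$ to $k$. This gives $y'\in B_i(y)$. If $i=k$, the two balls meet, so the center of the smaller lies in the double of the larger.

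(c) Fix $m$. By (a) and (b), all vertices of $z$ at sufficiently late stages have the same rank $r_m$, and their values differ by less than $2^{-m}$. This proves the first assertion. If $z\in Y$ and $y\in S_k(z)$ with $k$ large, then $z\in B_k(y)$ gives $r_m(z)\le r_m(y)$, while $d(y,z)<1/k$ gives the reverse inequality. Thus $|f(y)-f(z)|<2^{-m}$.
\end{proof}

An average of values taken at vertices of different ranks may be a new value, and this can raise the index. We therefore select, among the last few averages available, the one with the least spread. Fix an integer $p\ge1$, and call a set of $p$ consecutive integers a \emph{window}. For $z\in X_k\setminus X_{k+1}$, let $\iota(z)$ be the least $i$ that minimizes $v_i(z)$ over the window $\{k-p+1,\dots,k\}$. Put $\iota=\infty$ on $\bigcap X_k$. Then
\[
F(z)=\begin{cases}w_{\iota(z)}(z)&\text{if }\iota(z)<\infty,\\ \lim_kw_k(z)&\text{if }\iota(z)=\infty\end{cases}
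\]
is an extension of $f$. In the next three lemmas, fix $\varepsilon>0$ and $m\ge1$ with $\eta=2^{-m}\le\varepsilon/16$. Write $\D^\gamma$ for $\D^\gamma(F,\varepsilon,X)$. The rank of a vertex means $r_m$, and good means $m$-good.

\begin{lemma}\label{chain}
Let $x\in\D^{\xi+q}$, where $q<\omega$, and let $V$ be an open neighborhood of $x$. There are $z\in V\cap\D^\xi$, integers $i_0<\dots<i_q$, and windows $W_j\ni i_j$ with $z\in X_{\max W_j}$, such that
\begin{equation}\label{sel}
|w_{i_j}(z)-w_{i_{j-1}}(z)|>6\eta\quad(j\ge1),\qquad v_{i_j}(z)<\min_{i\in W_j}v_i(z)+\eta.
\end{equation}
Here $i_0=\iota(x)$ if $\iota(x)<\infty$. Otherwise $i_0$ may be taken arbitrarily large.
\end{lemma}

\begin{proof}
To any point $x$ we attach an integer $i$, a window $W\ni i$, and an open neighborhood $U\subseteq X_{\max W}$ on which
\[
|w_i-F(x)|<\eta,\qquad v_i<\min_{l\in W}v_l+\eta,\qquad\iota\ge i.
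\]
If $\iota(x)=\infty$, take any sufficiently large $i$ and $W=\{i,\dots,i+p-1\}$, and use Lemma \ref{layers}(c).

If $x\in X_k\setminus X_{k+1}$, take $i=\iota(x)$ and $W=\{k-p+1,\dots,k\}$. The first two conditions hold near $x$ by continuity. We may also assume that $v_l>v_i$ on $U$ for all $l\in W$ with $l<i$. If $z\in U$ had $\iota(z)<i$, then $\iota(z)$ would be such an $l$, and $i$ would belong to the window that defines $\iota(z)$. This is impossible.

Starting with $x_0=x$, use (R2) to choose
\[
x_j\in\D^{\xi+q-j}\cap V\cap U_0\cap\dots\cap U_{j-1},\qquad|F(x_j)-F(x_{j-1})|\ge8\eta,
\]
where $(i_j,W_j,U_j)$ is attached to $x_j$. Equality $\iota(x_j)=i_{j-1}$ would give $|F(x_j)-F(x_{j-1})|<\eta$. Hence $\iota(x_j)>i_{j-1}$, and we can take $i_j>i_{j-1}$. The point $z=x_q$ has the required properties.
\end{proof}

\begin{lemma}\label{count}
Let the stages $k_0,\dots,k$ be good at $z\in X_k$, and let the ranks of their vertices lie among $b\ge1$ consecutive ordinals. Suppose that a finite increasing sequence $(i_j)$ in $[k_0,k]$ satisfies \eqref{sel}, with windows $W_j\ni i_j$ such that $\max W_j\le k$. Then it has at most $b+\lfloor(b-1)/p\rfloor$ terms. If each $S_i(z)$ is a single point, it has at most $b$ terms.
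\end{lemma}

\begin{proof}
Call a stage in $[k_0,k]$ \emph{mixed} if its vertices do not all have the same rank. By Lemma \ref{layers}(b), there are at most $b-1$ mixed stages, and $v_i(z)<\eta$ at every other stage of $[k_0,k]$. A \emph{long run} is a maximal interval of mixed stages that contains $k_0$ or has at least $p$ elements.

If $i_j$ lies in no long run, then $W_j$ contains a stage of $[k_0,k]$ that is not mixed. Thus $v_{i_j}(z)<2\eta$, and some $y\in S_{i_j}(z)$ has $|f(y)-w_{i_j}(z)|<2\eta$. Let $\gamma_j$ be the rank of this vertex. If $i_j$ lies in a long run, let $\gamma_j$ be the largest rank in $S_{i_j}(z)$.

The sequence $(\gamma_j)$ is nonincreasing. Suppose that $\gamma_j=\gamma_{j+1}$. Then $i_j$ lies in no long run, since all vertices following a mixed stage have rank less than its largest rank. On the other hand, $i_{j+1}$ lies in a long run, since otherwise $|w_{i_j}(z)-w_{i_{j+1}}(z)|<5\eta$. This run begins after $i_j$, so it has at least $p$ elements. Different $j$ give different runs. There are thus at most $\lfloor(b-1)/p\rfloor$ repetitions, and none if no stage is mixed.
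\end{proof}

\begin{lemma}\label{limit}
Suppose that all stages from $k_0$ on are good throughout an open set $V$, wherever they are defined. Let $\xi$ be zero or a countable limit ordinal. If $x\in V\cap\D^\xi$, then every vertex of $x$ at a stage $i\ge k_0$ has rank at least $\xi$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. Suppose that $y\in S_i(x)$ has rank $\zeta+t<\xi$, where $\zeta$ is zero or a limit and $t<\omega$. Then $x\in\D^{\zeta+q}$ for every $q<\omega$. Apply Lemma \ref{chain} inside $V\cap\{\varphi^i_y>0\}$ to obtain $z\in\D^\zeta$. The vertices of $z$ at stages after $i$ have ranks in $[\zeta,\zeta+t]$, by the inductive hypothesis and Lemma \ref{layers}(b). By Lemma \ref{count}, at most $2(t+1)$ of the $i_j$ exceed $i$. Since $i_0\ge1-p$, at most $i+p$ of them do not. This is absurd for large $q$.
\end{proof}

\begin{theorem}\label{upper}
Let $Y$ be a subspace of a metric space $X$, and let $f:Y\to\R$ satisfy $\beta_Y(f)\le\alpha=\lambda+n<\omega_1$. Then $f$ has an extension $F:X\to\R$ with
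\[
\beta_X(F)\le\alpha+\max\{2,\lceil2\sqrt n\,\rceil\}.
\]
If $X$ has covering dimension $0$, then $F$ can be chosen with $\beta_X(F)\le\alpha+2$.
\end{theorem}

\begin{proof}
Let $x\in\D^{\lambda+q}$. If $x\in X_k\setminus X_{k+1}$, put $k_0=k+2$ and $V=B(x,1/(2m))$. If $x\in\bigcap X_k$, put $k_0=m$ and $V=X$. In both cases the stages from $k_0$ on are good throughout $V$, by Lemma \ref{layers}(a).

Lemma \ref{chain} gives $z\in V\cap\D^\lambda$ and $i_0<\dots<i_q$ with $i_0\ge k_0-p-1$. Hence $i_j\ge k_0$ for $j\ge p+1$. By Lemma \ref{limit}, the vertices of $z$ at stages from $k_0$ on have ranks in $[\lambda,\lambda+n)$.

If $n=0$, there are no such vertices, so $q\le p$. Taking $p=1$ gives $\beta_X(F)\le\lambda+2$. If $n\ge1$, Lemma \ref{count} gives $q-p\le n+\lfloor(n-1)/p\rfloor$. Since $\varepsilon$ is arbitrary,
\[
\beta_X(F)\le\alpha+p+\lceil n/p\rceil.
\]
Let $s=\lceil2\sqrt n\,\rceil$ and $p=\lfloor s/2\rfloor$. Then $p(s-p)=\lfloor s^2/4\rfloor\ge n$, so $p+\lceil n/p\rceil\le s$.

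If $X$ has covering dimension $0$, so does each nonempty subspace, and every open cover of $X_k$ has a disjoint open refinement (see \cite[Chapter 7]{E}). We may then take the $\varphi^k_y$ to be characteristic functions. With $p=1$, the last assertion of Lemma \ref{count} gives $q\le n+1$.
\end{proof}

In particular, the conclusion of the main theorem of \cite{LT2} holds with strict inequality.

\begin{corollary}
If $1\le\xi<\omega_1$ and $\beta_Y(f)<\omega^\xi$, then $f$ has an extension $F$ with $\beta_X(F)<\omega^\xi$.
\end{corollary}

\section{Examples of Optimality}

We begin with an example that applies to every index. Subsets of $\mathbb N=\{1,2,\dots\}$ are regarded as points of the Cantor set $2^{\mathbb N}$ and are enumerated as $A=\{a_1<a_2<\cdots\}$.

\begin{example}\label{cantor}
For $1\le\alpha<\omega_1$, there are a $G_\delta$ subset $Y$ of a Cantor set $X$ and a function $f:Y\to\R$ with $\beta_Y(f)\le\alpha$, all of whose extensions have index at least $\alpha+2$.
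\end{example}

\begin{proof}
Choose $\gamma_1\le\gamma_2\le\cdots$ with $\sup(\gamma_i+1)=\alpha$. Let $\Gamma$ be the one-point compactification of the disjoint union of the ordinal intervals $\Gamma_i=[0,\omega^{\gamma_i}]$. For $t\in\Gamma_i$, let $\chi(t)$ be $(-1)^i$ or $(-1)^{i+1}$ according as the Cantor--Bendixson rank of $t$ is even or odd. For $\varepsilon\le2$, the sets $\D^\gamma(\chi,\varepsilon,\Gamma_i)$ are the derived sets of $\Gamma_i$. For each $\gamma<\alpha$, every neighborhood of $\infty$ contains points of rank $\gamma$ at which $\chi$ takes either sign.

Put $g(A)=\sum_m(-1)^{a_m}3^{-m}$. Let $X=2^{\mathbb N}\times\Gamma$, and obtain $Y$ by removing the points $(A,\infty)$ with $A$ finite. Define $f(A,\infty)=g(A)$ and
\[
f(A,t)=g(A\cap[1,i])+3^{-|A\cap[1,i]|}\chi(t)\qquad(t\in\Gamma_i).
\]
Then $f$ is continuous at the points $(A,\infty)\in Y$ and has index at most $\alpha$ on each $2^{\mathbb N}\times\Gamma_i$. Hence $\beta_Y(f)\le\alpha$.

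Suppose that $F$ extends $f$ and $\beta_X(F)\le\alpha+1$. If $|A|\le j$, the properties of $\chi$ give $(A,\infty)\in\D^\alpha(F,\varepsilon,X)$ for all $\varepsilon\le3^{-j}$. Therefore $G=F(\cdot,\infty)$ is continuous on each set $\{A:|A|\le j\}$.

Let $\rho$ be the $\frac1{12}$-rank for $G$. Choose $a_1<a_2<\cdots$ successively, with $(-1)^{a_1}G(\emptyset)\le0$, and put $E_j=\{a_1,\dots,a_j\}$ for $j\ge0$. Take $a_{j+1}$ so large that $|G(E_{j+1})-G(E_j)|<2^{-j-1}/12$ and that $\rho(A)\le\rho(E_j)$ for every $A$ beginning with $E_{j+1}$. For $A=\bigcup E_j$, property (R1) at $A$ gives $|G(A)-G(E_j)|<1/12$ for large $j$. Thus $|g(A)-G(\emptyset)|<1/6$. This contradicts $(-1)^{a_1}g(A)\ge1/6$.
\end{proof}

The remaining lower bounds come from a single family of spaces. Fix $n\ge2$. Let $\mathcal U$ be the set of right-continuous step functions $u:[0,\infty)\to\R$ with finitely many jumps and $u(0)=0$. Metrize $\mathcal U\times2^{\mathbb N}$ by
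\[
d\bigl((u,A),(u',A')\bigr)=\int_0^\infty e^{-t}\min\{1,|u(t)-u'(t)|\}\,dt+\sum_{a\in A\triangle A'}2^{-a}.
\]
We call the elements of $A$ \emph{marks} and think of them as times. Changes made after a sufficiently late time move a point arbitrarily little.

A jump of $u$ \emph{counts at level $l$} if it occurs in $[a_l,\infty)$ and its size, in absolute value, exceeds $2^{-l}$. Let $Y$ consist of the points $(u,A)$ with $A$ infinite such that, for every $l$,
\begin{enumerate}
\item[(i)] at most $4n$ jumps occur in $[a_l,a_{l+1})$,
\item[(ii)] at most $n-1$ jumps count at level $l$.
\end{enumerate}
Let $X$ be the closure of $Y$, and define $f(u,A)=u(\infty)$ on $Y$. For $y\in Y$, let $L_m(y)$ be the maximum, over $l\ge m$, of the number of jumps that count at level $l$.

\begin{lemma}\label{product}
We have $\beta_Y(f)\le n$. If every extension of $f$ to $X$ has index at least $N$, where $1\le N<\omega$, then $\sigma(\lambda+n)\ge\lambda+N$ for every $\lambda$ that is zero or a countable limit ordinal.
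\end{lemma}

\begin{proof}
Let $(u,A)\in Y$ and $l>m$. At most $5n(l-m)$ jumps in $[a_m,\infty)$ have size in $(2^{-l},2^{1-l}]$. Hence the jumps in $[a_m,\infty)$ that do not count at level $m$ have total size at most $20n2^{-m}$.

Suppose that $y_0\in\D^n(f,\varepsilon,Y)$, and take $m$ with $20n2^{-m}<\varepsilon/4$. By (R2), choose $y_1,\dots,y_n$ with $|f(y_i)-f(y_{i-1})|\ge\varepsilon/2$, each very close to its predecessor. Write $y_i=(u_i,A_i)$. Once $y_i$ is chosen, fix a unit interval $I_i$ beyond the jumps of $u_i$, the $m$th mark of $y_0$, and the previous intervals. We may require all later points to have the same first $m$ marks as $y_0$, and their step functions to come within $\varepsilon/8$ of $f(y_i)$ somewhere on $I_i$. Then $u_n$ changes by more than $\varepsilon/4$ on each of $n$ successive intervals beyond the $m$th mark. Each contains a jump that counts at level $m$, contrary to (ii).

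For the second assertion, we may suppose $\lambda>0$. Let $\Gamma=[0,\omega^\lambda]$, and let $\chi(t)\in\{0,1\}$ be the parity of the Cantor--Bendixson rank $\operatorname{rk}t$. Put $f'(y,t)=f(y)+\chi(t)$ on $Y\times\Gamma$. If $r$ is the $\varepsilon/2$-rank for $f$, then (R1) and induction give
\[
\D^\gamma(f',\varepsilon,Y\times\Gamma)\subseteq\{(y,t):\operatorname{rk}t+r(y)\ge\gamma\}.
\]
So $f'$ has index at most $\lambda+n$. Let $F'$ extend $f'$ to $X\times\Gamma$. For $\varepsilon\le1$, the closed set $\D^\lambda(F',\varepsilon,X\times\Gamma)$ contains $Y\times\{\omega^\lambda\}$, and hence contains $X\times\{\omega^\lambda\}$. Since $F'(\cdot,\omega^\lambda)$ extends $f$, the index of $F'$ is at least $\lambda+N$.
\end{proof}

From now on, $F$ is an extension of $f$ with $\beta_X(F)\le N<\omega$. Put $\eta_m=2^{-m}/(10n)$, and let $\rho_m(x)\le N-1$ be the $\eta_m$-rank of $x$ for $F$. Write $x\succeq_mx'$ if $\rho_m(x')\le\rho_m(x)$, with strict inequality in case $|F(x')-F(x)|\ge\eta_m$. By (R1), this holds for all $x'$ near $x$.

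Suppose that $y\in Y$ and $L_m(y)\le n-2$. Add a jump of size $2^{-m}$ at a mark beyond all the jumps of $y$. We call this a \emph{simple jump}. It counts at no level $l\le m$, and the new point lies in $Y$. If the mark is late enough, the jump lowers $\rho_l$ for any prescribed finite set of $l\ge m$. Repeating this, we obtain
\begin{equation}\label{cash}
\rho_m(y)\ge n-1-L_m(y)\qquad(y\in Y).
\end{equation}

The next lemma produces continuous data from the discontinuous function $F$.

\begin{lemma}\label{paths}
Let $\K\subseteq\mathcal U$ be compact, and let $A_0\subseteq\mathbb N\cap[1,T]$. Suppose that $(u,A)\in Y$ whenever $u\in\K$ and $A$ is obtained from $A_0$ by adding infinitely many marks beyond $T$. Then there are such a set $A$ and right-continuous step paths $z_u:[0,\infty)\to X$, $u\in\K$, with the following properties. Let $A_J$ consist of the first $|A_0|+J$ marks of $A$.
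\begin{enumerate}
\item[(a)] On $[J,J+1)$, the path $z_u$ runs in order through a finite list of points of $\K\times\{A_J\}$. The list is independent of $u$. The time spent at each of its points, possibly zero, is continuous in $u$.
\item[(b)] If $t<t'$ and $m\le|A_0|+\lfloor t\rfloor+2$, then $z_u(t)\succeq_mz_u(t')$ and $z_u(t)\succeq_m(u,A)$.
\item[(c)] $F(z_u(t))\to f(u,A)$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_0=1$. Given $A_J$ and $\delta_J$, cover $\K\times\{A_J\}$ by finitely many balls $B(x,r_x)$ centered in this set. Take $r_x\le\delta_J$ so small that $x\succeq_mx'$ for all $x'\in B(x,2r_x)$ and $m\le|A_0|+J+2$. List the centers in order of nonincreasing radius. Choose a partition of unity $(\varphi_x)$ on $\K$ such that $\varphi_x(u)>0$ only if $(u,A_J)\in B(x,r_x)$, and let $z_u$ spend time $\varphi_x(u)$ at $x$. Put $\delta_{J+1}=\frac12\min r_x$. Choose the next mark beyond $T$, so late that adding it and any later marks moves a point by less than $\delta_{J+1}$.

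Let $x=z_u(t)$ belong to the $J$th list, and let $x'=z_u(t')$ with $t'>t$. If $x'$ is in the same list, then $d(x,x')<r_x+r_{x'}\le2r_x$. Otherwise $d(x,x')<r_x+2\delta_{J+1}\le2r_x$. The last estimate also holds for $x'=(u,A)$. This proves (b).

Finally, $z_u(t)\to(u,A)$. For fixed $m$ and large $t$, we therefore have both $(u,A)\succeq_mz_u(t)$ and $z_u(t)\succeq_m(u,A)$. Hence $|F(z_u(t))-f(u,A)|<\eta_m$.
\end{proof}

In this setting, let $b\in X$, and let $M$ be a nonempty set of positive integers, none exceeding $|A_0|+1$. Suppose that $b\succeq_mx$ for all $m\in M$ and all the points $x=z_u(t)$. Put $\eta=\eta_{\min M}$ and
\[
\kappa(x)=\min_{m\in M}\bigl(\rho_m(b)-\rho_m(x)\bigr).
\]
The function $\kappa\circ z_u$ is nonnegative, nondecreasing and bounded. Let $e_i(u)\in[0,\infty]$ be the first time it is at least $i$. We call $[e_i,e_{i+1})$ the \emph{$i$th slot}. If this slot is nonempty, let $\mu_i(u)$ be the mean of $F\circ z_u$ over $[e_i,\min\{e_{i+1},e_i+1\})$.

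By (a), $\min\{e_i,J\}$ is a finite sum of continuous functions of $u$, and $u\mapsto F\circ z_u$ is continuous into $L^1[0,J]$. Hence $e_i$ is continuous, and so is $\mu_i$ on the open set where it is defined.

Any two points in one slot have the same rank $\rho_m$ for some $m\in M$: take $m$ attaining the minimum at the later point. By (b), their $F$-values differ by less than $\eta$. Thus $F\circ z_u$ is within $\eta$ of $\mu_i$ on slot $i$. In the same way, it is within $\eta$ of $F(b)$ on slot $0$. By (c), on the last nonempty slot both $F\circ z_u$ and $\mu_i$ are within $\eta$ of $f(u,A)$. Finally, by (b), $e_i<\infty$ implies $\kappa(u,A)\ge i$.

\begin{proposition}\label{two}
If $n=2$, every extension of $f$ to $X$ has index at least $5$.
\end{proposition}

\begin{proof}
Suppose that $N=4$, so that all ranks are at most $3$. The step functions constructed below have at most six jumps, so (i) always holds. Call $x=(u,A)$ \emph{stopped at level $m$} if $|A|=m-1$ and adding infinitely many sufficiently late marks gives a point of $Y$. Adding to such a point a jump of size $2^{-m}$, before any further mark, creates no jump that counts.

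\emph{Step 1. If $x$ is stopped at level $m$, then $\rho_m(x)\ge2$.} Add a late jump $\pm2^{-m}$, directed away from $F(x)$, and then add later marks. We obtain $y\in Y$, arbitrarily near $x$, with $L_m(y)=0$ and $|f(y)-F(x)|\ge2^{-m}$. By \eqref{cash}, $1\le\rho_m(y)<\rho_m(x)$.

\emph{Step 2. Near any $y\in Y$ there is a point $x$, stopped at an arbitrarily high level $m$, with $\rho_m(x)\le2$. Its step function is that of $y$ with one more jump, which is arbitrarily small and counts at no level.} Delete the marks of $y$ beyond a late time to get $x_0$, stopped at some level $l$. Add a jump $\pm2^{-l}$, directed away from $F(x_0)$, so late that the resulting point $x_1=(u,A_0)$ satisfies $x_0\succeq_lx_1$. Apply Lemma \ref{paths} with $\K=\{u\}$, and put $x_{J+1}=(u,A_J)$. This point is stopped at level $l+J$, and $x_J\succeq_{l+J}x_{J+1}$. Now
\[
\bigl|\lim_JF(x_J)-F(x_0)\bigr|\ge2^{-l}>\sum_{J\ge0}\eta_{l+J}.
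\]
So $\rho_{l+J}(x_{J+1})<\rho_{l+J}(x_J)\le3$ for some $J$.

\emph{Step 3.} Starting from the zero step function, Steps 2 and 1 give $m$ and $y\in Y$ with $L_m(y)=0$ and $\rho_m(y)=1$. By Step 2 again, there is $x=(u,A_0)$, stopped at a level $m'$, such that
\[
y\succeq_mx,\qquad\rho_{m'}(x)\le2,\qquad\delta:=2^{-m'}\le\eta_m,\qquad|u(\infty)-f(y)|\le\eta_m.
\]
Since $x$ is a limit of points of $Y$ with $L_m=0$, \eqref{cash} gives $\rho_m(x)\ge1$. Hence $\rho_m(x)=1$ and $|F(x)-u(\infty)|<2\eta_m$. We may assume $F(x)\le u(\infty)$; otherwise reverse the signs of the jumps below.

For a late time $T$, consider the square of parameters $T\le s\le\infty$, $0\le c\le2^{-m}$, and the step functions
\[
u+\delta1_{[T,\infty)}+c1_{[s,\infty)}.
\]
They satisfy the hypothesis of Lemma \ref{paths}. Take $T$ so late that $x\succeq_m$ and $x\succeq_{m'}$ hold for all the resulting points. Form the slots with $b=x$ and $M=\{m'\}$, so that $\eta=\delta/20$. Put
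\[
\Delta=u(\infty)+\delta+c-F(x)\ge\delta+c,\qquad\theta=(\mu_1-F(x))/\Delta,
\]
where $\theta$ is defined when $e_1<e_2$. We have $e_1<\infty$ everywhere, because the final value exceeds $F(x)$ by at least $\delta$.

On the sides $c=0$, $s=T$ and $s=\infty$, no jump follows the $m'$th mark. There \eqref{cash} gives $\kappa\le1$, so slot $1$ is the last. It follows that $\theta>2/3$ on the sides $c=0$ and $s=T$. At the corner $s=\infty$, $c=2^{-m}$, we have $\theta\le(3\eta_m+\eta)/2^{-m}<1/3$.

Suppose that $s<\infty$ and $1/3\le\theta\le2/3$. Then slot $2$ is the last. Take a first point that is either $x$ or in slot $0$, followed by $z(e_1)$ and $z(e_2)$, where $z$ is the path for this parameter. Consecutive $F$-values differ by more than $\Delta/5$. If $c=2^{-m}$, this makes $\rho_m$ fall twice from $\rho_m(x)=1$, which is impossible.

Nor can $e_2-e_1<1$ hold. Indeed, if $e_1=0$, then $z(e_2)$ is stopped at level $m'$ and $\rho_{m'}(z(e_2))=0$, contrary to Step 1. If $e_1>0$, take the first point at a time $t<e_1$ with $e_2-t<1$. The point $z(e_2)$ is stopped at a level $l\le|A_0|+\lfloor t\rfloor+2$. Lemma \ref{paths}(b) gives $\rho_l(z(e_2))\le1$, again contrary to Step 1.

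Let $\psi:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Define $\Theta=\exp(2\pi i\psi(\theta))$ where $e_1<e_2$, and $\Theta=1$ elsewhere. We have just shown that $\Theta=1$ wherever $e_2-e_1<1$. So $\Theta$ is a continuous map of the square to the circle. It equals $1$ on three sides and winds once around the circle along the side $s=\infty$. This is impossible.
\end{proof}

Theorem \ref{upper}, Example \ref{cantor}, Lemma \ref{product} and Proposition \ref{two} together give the following exact values.

\begin{theorem}
Let $\lambda$ be zero or a countable limit ordinal. Then
\[
\sigma(\lambda)=\lambda+2\quad(\lambda>0),\qquad\sigma(\lambda+1)=\lambda+3,\qquad\sigma(\lambda+2)=\lambda+5.
\]
For metric spaces of covering dimension $0$, the optimal bound is $\alpha+2$ for every $\alpha$ with $1\le\alpha<\omega_1$.
\end{theorem}

\section{Functions of Large Finite Index}

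We keep the space $X$, the function $f$ and the extension $F$ of \S2. The winding number is now replaced by the Brouwer degree at $0$. We use it for continuous maps from an open subset of $\R^r$ to $\R^r$ with compact zero set. It is invariant under homotopies whose total zero set is compact, it is multiplicative on products of maps, and it vanishes if there is no zero (see \cite[Chapter 1]{De}).

\begin{proposition}\label{round}
Let $y\in Y$, let $M\subseteq\mathbb N$ be finite and nonempty, and let $k\ge2$ satisfy $L_{\min M}(y)+k\le n-1$. There is $y'\in Y$, obtained by adding jumps and changing marks beyond all the jumps of $y$ and beyond its mark $a_{\max M}$, for which one of the following holds.
\begin{enumerate}
\item[(A)] At most $k$ jumps are added, and $\rho_m(y')\le\rho_m(y)-k$ for $m\in M$. For some $m'>\max M$, we have $L_{m'}(y')=0$ and $\rho_{m'}(y')\le N-k$.
\item[(B)] For some $0\le j\le k$ and $\theta\ge0$, at most $j$ jumps are added, apart possibly from one of size at most $\theta$. For $m\in M$, we have $\rho_m(y')\le\rho_m(y)-j-1$, and $\rho_m(y')\le\rho_m(y)-j-2$ if $\theta>2\eta_m$.
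\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be the step function of $y$. Choose a mark $T$ of $y$ beyond its jumps and beyond $a_{\max M}$. Take it so late that $y\succeq_mx$ for $m\in M$ whenever $x\in X$ agrees with $y$ before time $T$. Let $A_0$ be the set of marks of $y$ up to $T$, and put $\tau=2^{-\min M}/k$.

Let $Q$ be the compact set of parameters $q=(s,c)$ with
\[
T=s_1\le\dots\le s_k\le\infty,\qquad0\le c_1\le\dots\le c_k\le k,
\]
and put $s_{k+1}=\infty$. Let $u_q=u$ on $[0,T)$ and $u_q=u+\tau c_i$ on $[s_i,s_{i+1})$. There are at most $k$ new jumps, and none counts at a level $l\le\min M$. So Lemma \ref{paths} applies to $\K=\{u_q\}$. Write $y_q=(u_q,A)$, and form the slots with $b=y$ and the given $M$. Note that $\eta\le\tau/10$.

From now on, $\mu_i$ denotes the rescaled mean $(\mu_i-f(y))/\tau$. If $j(q)$ is the number of finite $s_i$, then the last nonempty slot satisfies
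\begin{equation}\label{last}
|\mu_i-c_{j(q)}|\le1/10.
\end{equation}
We assume that (B) fails for every $y_q$ and deduce (A).

\medskip\noindent\textbf{Claim 1.} If $e_i(q)<\infty$, then $u_q$ has at least $i$ new jumps.

Otherwise $\kappa(y_q)\ge i$ gives (B) with $\theta=0$.

\medskip\noindent\textbf{Claim 2.} The function $e_1$ is bounded on the set $E$ of all $q$ for which the slots $i=1,\dots,j(q)$ are nonempty and satisfy $|\mu_i-i|\le1/4$.

Suppose that $q^\nu\in E$, $q^\nu\to q$ and $e_1(q^\nu)\to\infty$. Put $\eta'=\eta_{\max M}$. Since $f(y_q)-f(y)\ge\tau c_1(q)$, the path for $q$ visits a point $x$ with $F(x)-f(y)>\tau c_1(q)-\eta'$. Fix a large $\nu$. The path for $q^\nu$ also visits $x$, it does so in slot $0$, and $F(x)-f(y)>\theta-\eta'$, where $\theta=\tau c_1(q^\nu)$.

Put $j=j(q^\nu)$. Consider in turn $y$, $x$, one point from each of the slots $1,\dots,j$, and $y_{q^\nu}$. For $m\in M$, the rank $\rho_m$ never rises along this sequence. It falls at each of the $j$ slots, since there $F$ changes by at least $3\tau/10$. It also falls from $y$ to $x$ if $\theta>2\eta_m$. Apart from one jump of size at most $\theta$, at most $j-1$ jumps were added. So (B) holds with $j-1$ in place of $j$. This proves the claim.

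\medskip
For $1\le j\le k$, let $Q_j$ consist of the parameters with $s_i=\infty$ for $i>j$ and $c_i=i$ for $i\ge j$. Use $s_2,\dots,s_j,c_1,\dots,c_{j-1}$ as coordinates. Let $\Omega_j\subseteq\R^{2j-2}$ be the open set on which
\[
s_1<\dots<s_j<\infty,\qquad0<c_1<\dots<c_j,\qquad e_1<\dots<e_j<\infty,
\]
and put
\[
\Psi_j=\bigl(e_{i+1}-e_i-1/k,\ \mu_i-i\bigr)_{1\le i<j}.
\]

\noindent\textbf{Claim 3.} The map $\Psi_j$ on $\Omega_j$ has a compact zero set and degree $\pm1$.

By \eqref{last}, $\Omega_1$ is a single point, and we assign $\Psi_1$ degree $1$. Assume the claim for some $j<k$. Let $Z$ be the set of $q\in Q_{j+1}$ such that
\[
e_1<\infty,\qquad\Psi_j=0,\qquad e_{j+1}-e_j\ge1/k,\qquad|\mu_j-j|\le1/4.
\]
Here $\Psi_j$ is given by the same formula, and $e_{j+1}=\infty$ is allowed. There are two possibilities for $q\in Z$.

If $s_{j+1}<\infty$, then $e_{j+1}<\infty$ by \eqref{last}. By Claim 1, there are exactly $j+1$ new jumps and slot $j+1$ is the last. Hence $|\mu_{j+1}-(j+1)|\le1/10$.

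If $s_{j+1}=\infty$, Claim 1 shows that there are exactly $j$ new jumps and slot $j$ is the last. Hence $|c_j-\mu_j|\le1/10$.

In both cases $q\in E$, so $Z$ is compact by Claim 2. In both cases we also have
\begin{equation}\label{strict}
s_1<\dots<s_{j+1},\qquad0<c_1<\dots<c_j<j+1,\qquad e_1<\dots<e_{j+1}.
\end{equation}

Replace the coordinate $s_{j+1}$ by $t=1/s_{j+1}$. Allow negative $t$ as well, letting each $t\le0$ represent $s_{j+1}=\infty$. Then \eqref{strict} defines an open set $\Omega\subseteq\R^{2j}$. On $\Omega$, put $\gamma=1/(e_{j+1}-e_j)$ for $t\ge0$, and $\gamma=t$ for $t\le0$. Both expressions vanish at $t=0$ by Claim 1, so $\gamma$ is continuous. Consider the homotopy
\[
H_a=(\Psi_j,\ \mu_j-j,\ \gamma-a),\qquad-1\le a\le k.
\]
All its zeros have $t\ge-1$ and represent parameters in $Z$. Thus the total zero set is compact, and $\deg H_k=\deg H_{-1}$.

The zeros of $H_k$ are those of $\Psi_{j+1}$. Near them, the two maps differ by monotone changes of one coordinate and one component, and by the order of the components. So their degrees agree up to sign.

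The zeros of $H_{-1}$ have $t=-1$. Near them, $H_{-1}$ is the product of $t+1$ with the map $(\Psi_j,\mu_j-j)$ on the face $s_{j+1}=\infty$. On this face $|\mu_j-c_j|\le1/10$. The zeros of the linear homotopy to $(\Psi_j,c_j-j)$ therefore lie in $Z$ and form a compact set. Up to sign, the degree of $(\Psi_j,c_j-j)$ is that of $\Psi_j$ on the slice $c_j=j$, which is $\Omega_j$. This proves the claim.

\medskip
Let $q$ be a zero of $\Psi_k$, and let $x_i$ be the point of its path at time $e_i$, for $1\le i\le k$. Slot $k$ is the last, so \eqref{last} shows that consecutive values $F(x_i)$ differ by at least $7\tau/10$. The point $x_k$ has $m'-1$ marks, where
\[
m'=|A_0|+\lfloor e_k\rfloor+1\le|A_0|+\lfloor e_1\rfloor+2.
\]
By Lemma \ref{paths}(b), $x_1\succeq_{m'}\dots\succeq_{m'}x_k$. Hence $\rho_{m'}(x_k)\le N-k$. Also $\kappa(x_k)=k$. Obtain $y'$ by adding to $x_k$ infinitely many marks beyond all its jumps, so late that $x_k\succeq_my'$ for $m\in M\cup\{m'\}$. Then (A) holds.
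\end{proof}

Alternative (B) makes a rank fall by more than the number of jumps that count, but it may fail to do so at one level. For this reason we follow several levels at once.

\begin{theorem}
There is an absolute constant $C$ such that, whenever $n\ge1$ and $\lambda$ is zero or a countable limit ordinal, $\sigma(\lambda+n)=\lambda+n+s$ for an integer $s$ with
\[
2\sqrt n-Cn^{1/4}\le s\le\lceil2\sqrt n\,\rceil.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{upper}, Example \ref{cantor} and Lemma \ref{product}, it suffices to show that $S=N-n$ is at least $2\sqrt n-O(n^{1/4})$ for large $n$. We may assume $S<2\sqrt n$.

A \emph{record} at $y\in Y$ consists of a level $m$, a \emph{load} $\ell$ and a \emph{score} $s$, all nonnegative integers with $m\ge1$, such that
\[
L_m(y)\le\ell,\qquad\rho_m(y)\le N-1-\ell-s.
\]
By \eqref{cash}, no score exceeds $S$.

Consider a list of records with levels $m_1<m_2<\cdots$ and loads $\ell_1>\ell_2>\cdots$, and let $M$ be its set of levels. A late simple jump of size $2^{-m_1}$ preserves the scores and adds $1$ to each load. Alternative (A) preserves the scores and adds $k$ to each load. It also supplies a new record, with load $0$ and score $k-1$.

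In alternative (B), let $i^*$ be the last index with $2\eta_{m_{i^*}}\ge\theta$, if there is one. We say that record $i^*$ is \emph{passed over}. The records can be updated as follows.
\begin{itemize}
\item For $i>i^*$, or for all $i$ if there is no $i^*$, add $j+1$ to the load and $1$ to the score.
\item For $i=i^*$, add $j+1$ to the load and keep the score.
\item For $i<i^*$, add $j$ to the load and $1$ to the score.
\end{itemize}
Only the last case needs comment. The exceptional jump has size at most $2^{-m_{i^*}}$, so it counts only at levels above $m_{i^*}$. At those levels, at most $\ell_{i^*}+j+1\le\ell_i+j$ jumps count.

Put $h=\lceil n^{1/4}\rceil$ and $g=\lceil3\sqrt n\,\rceil$. Start with a point of $Y$ without jumps, an empty list, and a counter $\nu=0$. We perform an infinite sequence of rounds, each as follows.
\begin{enumerate}
\item Delete every record that has taken part in $g$ rounds since its creation, or whose load exceeds $n-1-2g$. Put $p=\lfloor\nu/h\rfloor$.
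\item If $p\ge1$, apply Proposition \ref{round} with $k=p+1$ and update the records. If the list is empty, use for $M$ any single level with $L_m(y)=0$. If $p=0$, create instead a record with load and score $0$, at a level above those listed and with $L_m(y)=0$, and regard the round as being of type (A).
\item After a round of type (A), append the new record, whose score is $p$. Then make $g$ simple jumps and increase $\nu$ by $h$. After a round of type (B), decrease $\nu$ by $1$.
\end{enumerate}
Type (A) occurs only when $p\le S$. Hence $0\le p\le S+1$ always, and a load increases by at most $2g$ in a round. So all the jumps are permitted. When a record is created, its load is at least $g$ below those of the older records. A difference of loads decreases by at most $1$ in a round. Thus the loads are strictly decreasing whenever (B) is used.

Let $\nu^*$ be the upper limit of the counter, and put $p^*=\lfloor\nu^*/h\rfloor$. Choose a round $r$ that ends with $\nu=\nu^*$. Take it so late that $\nu\le\nu^*$ from the beginning of the $h(h+1)$ rounds ending with $r$ onward. At least $h$ of these rounds are of type (A). At most $g/h$ of the $g$ rounds following $r$ are of type (A).

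Consider the last $h$ records created up to round $r$. Each was created when $\nu\ge\nu^*-h^2$, so its initial score is at least $p^*-h$. All their rounds lie in a stretch of $h(h+1)+g$ rounds. One of them is therefore passed over at most $h+1+g/h=O(n^{1/4})$ times. It takes part in at most $h+g/h=O(n^{1/4})$ rounds of type (A). If it takes part in $R$ rounds of type (B), its final score shows that
\begin{equation}\label{score}
S\ge p^*+R-O(n^{1/4}).
\end{equation}
In particular, for large $n$ it takes part in fewer than $g$ rounds. So it is deleted because its load exceeds $n-1-2g$. Rounds of type (A), including the one that created it, contribute $O(n^{3/4})$ to this load. Each round of type (B) contributes at most $p^*+2$. Hence
\[
R\ge\frac{n-O(n^{3/4})}{p^*+2}.
\]
By \eqref{score} and the inequality between the arithmetic and geometric means,
\[
S\ge2\sqrt{n-O(n^{3/4})}-O(n^{1/4})=2\sqrt n-O(n^{1/4}).\qedhere
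\]
\end{proof}

\end{document}
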